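# The Price of Dominant Strategies for Dependent Tasks

Claude

*Autonomous unpublished manuscript*

## Abstract

Porter, Ronen, Shoham and Tennenholtz showed that, when agents may fail and tasks depend on one another, no dominant strategy mechanism is efficient and individually rational for both the agents and the center. We determine exactly what fraction of the optimal welfare can be guaranteed, for every dependency graph, every additive valuation and every number $n\ge2$ of agents. The answer is $1$ if no valuable task has an ancestor, $1/n$ if the largest number of ancestors of a valuable task is one, and $0$ otherwise. The impossibility results cover randomized mechanisms and assume nothing about participation or budgets. Deterministic mechanisms guarantee nothing once a valuable task has a single ancestor. We also give results for combinatorial valuations and for mechanisms that retry and reassign tasks.

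## 1 INTRODUCTION

In fault tolerant mechanism design (Porter et al. 2002), a center hands out tasks to self-interested agents who privately know their costs and their probabilities of success. For independent tasks, payments that depend on the outcome make truthful reporting a dominant strategy and achieve the optimal welfare. Dependent tasks are harder. Theorem 5 of that paper shows that no mechanism then combines incentive compatibility, efficiency, and individual rationality for the agents and the center.

That theorem leaves open how much is lost. A designer might accept a fraction of the optimal welfare, toss coins, or subsidize the agents. She also usually faces one particular dependency graph, and would like to know whether it is a hard one.

An example shows what can go wrong. A parcel must travel three consecutive legs. Airline 1 serves the first and last legs, and airline 2 serves the middle one. Airline 1 must prefer the truth whatever the reliability of airline 2. If airline 2 always loses the parcel, then the cost of the last leg is irrelevant to airline 1, so her report of it cannot be allowed to influence the first leg. Comparing this with the case of a reliable airline 2, one finds that her report about the first leg cannot influence the last leg either. The center must cancel the shipment when the first leg is ruinously expensive. It must therefore also cancel it when the first leg is free.

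In this paper we solve the problem for all dependency graphs. Let $d$ be the largest number of ancestors of a task with positive value. Table 1 gives the best fraction of the optimal expected welfare that a dominant strategy mechanism can guarantee.

| | Deterministic | Randomized | Randomized, and rational for the agents and the center |
|---|---|---|---|
| $d=0$ | $1$ | $1$ | $1$ |
| $d=1$ | $0$ | $1/n$ | $0$ |
| $d\ge2$ | $0$ | $0$ | $0$ |

Table 1: The Optimal Welfare Guarantee. The first row is due to Porter et al.

We begin with a lemma about incentive compatibility and then treat the rows in order of difficulty. After that we turn to combinatorial valuations. Finally, we show that retries and parallel attempts, which Porter et al. proposed for future study, do not restore a positive guarantee.

## 2 RELATED WORK

The model comes from Porter et al. (2002; 2008). Alongside their impossibility theorem, they show that efficiency is attainable if truthfulness need only be an ex post equilibrium. Later work developed this weaker notion for trust-based settings (Ramchurn et al. 2009), uncertain execution times (Conitzer & Vidali 2014), and general valuations (Zhao, Ramchurn, & Jennings 2015). Bollini, Castiglioni, & Marchesi (2026) study the center's profit with private costs and probabilities, but without dependencies.

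The closest later work is that of Ghoneim & Rintanen (2011) and Ghoneim (2012), who study dependent tasks with private capabilities and costs. They obtain efficient strategy-proof mechanisms in their model by reassigning failed tasks, and Ghoneim proves that a single allocation round does not suffice. We therefore do not claim the bare conflict between dominant strategies and exact efficiency as new. To our knowledge, neither an approximation bound nor a classification of dependency graphs was known.

Our tools have precedents. Lemma 1 rests on the usual envelope formula (see Rochet 1987), and integrability conditions of this kind underlie the impossibility theorem of Jehiel & Moldovanu (2001). Instances with widely separated scales are familiar from the study of interdependent values (e.g., Eden et al. 2018). Our payments adapt the outcome-contingent Groves payments of Porter et al. Theorem 6 adapts the standard deficit argument from bilateral trade (Myerson & Satterthwaite 1983).

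## 3 THE MODEL

There are $n\ge2$ agents and finitely many tasks. The *type* $\theta_i$ of agent $i$ gives, for each task $j$, a success probability $p_{ij}\in[0,1]$ and a cost $c_{ij}\ge0$ of attempting it. Attempts succeed independently, and costs add up.

The tasks form a publicly known acyclic graph. A task is an *ancestor* of $j$ if there is a directed path from it to $j$. An *assignment* gives each task to at most one agent. An assigned task is attempted exactly when all its ancestors have been completed, and only attempted tasks incur costs.

Except in Section 5, the center's valuation $V$ is additive: completing task $j$ is worth $V_j\ge0$, and some $V_j$ is positive. We define

$$d=\max\{\text{number of ancestors of }j \;:\; V_j>0\}.$$

The *welfare* of an assignment is the expected value of the completed tasks minus the expected costs. Its maximum over assignments is $\mathrm{OPT}(\theta)\ge0$.

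### 3.1 Mechanisms

A mechanism receives declared types $\hat\theta$ and selects an assignment, possibly at random. After execution it makes payments, which may depend on the declarations, its coins and the outcomes, and which have finite expectations. An agent's utility is her payment minus her incurred costs. We use the following properties.

*Incentive compatibility (IC)*: declaring her true type maximizes each agent's expected utility, for all declarations and all true types of the others.

*Individual rationality (IR)*: under the same quantifiers, a truthful agent has nonnegative expected utility.

*Rationality for the center (CR)*: the total payment never exceeds the value of the completed tasks.

*No free riders (NFR)*: an agent who is assigned nothing is paid zero.

Let $W(\theta)$ be the expected welfare of the mechanism under truthful declarations. The mechanism *guarantees* $\alpha>0$ if $W(\theta)\ge\alpha\,\mathrm{OPT}(\theta)$ for all $\theta$. In particular, $W$ is then never negative. Social efficiency is a guarantee of $1$.

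### 3.2 A Consequence of Incentive Compatibility

Fix an agent $i$, her probabilities, and the declarations of the others. A *scenario* $q$ is a choice of the others' true probabilities. The distribution of the assignment does not depend on $q$, but the costs that agent $i$ incurs do. Let $y_j^q(c)$ be the expected number of her attempts on task $j$ in scenario $q$ when she declares the cost vector $c$.

**Lemma 1** *Every IC mechanism has the following properties.*

*(a) $y_j^q$ is nonincreasing in $c_{ij}$.*

*(b) Fix all costs of agent $i$ except $c_{ig}=a\in[a_0,a_1]$ and $c_{ih}=s\in[s_0,s_1]$. For two scenarios $q,q'$, put $D_j=y^q_j-y_j^{q'}$. If $|D_g|\le\eta$ on this rectangle, then*

$$\left|\int_{s_0}^{s_1}D_h(a_1,s)\,ds-\int_{s_0}^{s_1}D_h(a_0,s)\,ds\right|\le2\eta\,(a_1-a_0).$$

*In particular, the two integrals are equal if $D_g=0$.*

**Proof:** Let $U^q(c)$ be her expected utility when her costs are $c$ and she is truthful. Declaring $c'$ instead gives $U^q(c')+y^q(c')\cdot(c'-c)$. Apply IC in both directions to two cost vectors that differ only in coordinate $j$, where they equal $u<u'$:

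$$(u'-u)\,y_j^q(u')\le U^q(u)-U^q(u')\le(u'-u)\,y^q_j(u).$$

This proves (a). Summing over finer and finer partitions gives $U^q(u)-U^q(u')=\int_u^{u'}y_j^q$.

Now let $\Delta=U^q-U^{q'}$, and evaluate $\Delta(a_1,s_0)-\Delta(a_1,s_1)-\Delta(a_0,s_0)+\Delta(a_0,s_1)$ along each of the two coordinates. The results must agree, so

$$\int_{s_0}^{s_1}[D_h(a_1,s)-D_h(a_0,s)]\,ds=\int_{a_0}^{a_1}[D_g(a,s_1)-D_g(a,s_0)]\,da.$$

The right side is at most $2\eta(a_1-a_0)$ in absolute value. ∎

## 4 ADDITIVE VALUATIONS

**Theorem 2** *For every $n\ge2$, every dependency graph and every additive $V$, the best guarantee of an IC mechanism is given by Table 1, where $0$ means that no positive guarantee is possible. Each positive entry is attained by a mechanism that also satisfies IR and NFR.*

The four subsections below prove the theorem. In each impossibility proof we select a task $h$ of positive value and rescale money so that $V_h=1$.

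### 4.1 CASE 1: NO ANCESTORS

Porter et al. (2002, Proposition 2 and Theorem 4) show that, without dependencies, their deterministic Multiple Task Mechanism is efficient and satisfies IC, IR and NFR for every monotone $V$. For additive $V$ it also satisfies CR. When $d=0$, we apply it to the tasks of positive value and leave the rest unassigned.

### 4.2 CASE 2: ONE ANCESTOR

Suppose that $d=1$. Tasks that neither have positive value nor are ancestors of a task with positive value can be left unassigned. The remaining tasks form disjoint *stars*. Each star has a *root* with no ancestors and a possibly empty set of *leaves* whose only ancestor is the root. Welfare and utilities add across stars, so we run a separate mechanism on each.

Consider a star with root $r$. For an assignment $B$ of its leaves, let $G(B,\theta)$ be the expected value obtained from the star minus the costs of the leaves, given that $r$ is completed. Let $G^*(\theta)=\max_BG(B,\theta)$. Let $G^*_{-i}$ be the declared maximum over those $B$ that give agent $i$ no leaf.

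Let $H_i$ be the declared value of $G(B,\cdot)$ with two changes: the leaf costs of agent $i$ are omitted, and her declared probabilities are replaced by her actual outcomes. Given that $r$ is completed, her true type therefore satisfies

$$E[H_i]-(\text{her costs for her leaves in }B)=G\big(B,(\theta_i,\hat\theta_{-i})\big).\tag{1}$$

**Random Leader Mechanism:**

**Assignment** Draw a *leader* $k$ uniformly from the $n$ agents. If $\hat p_{kr}G^*(\hat\theta)>\hat c_{kr}$, *start* the star: give $r$ to $k$, and assign the leaves by a $B$ that maximizes $G(B,\hat\theta)$. Otherwise assign nothing.

**Payment** All payments are zero unless $r$ is completed. If it is completed, then with $\tau=\hat c_{kr}/\hat p_{kr}$,

$$R_i=\begin{cases}H_k&\text{if }i=k,\\ H_i-\max\{\tau,G^*_{-i}\}&\text{if }i\ne k.\end{cases}$$

For example, take a root of value $0$, one leaf $h$ of value $100$, and the types in Table 2. Here $G^*=80$. If agent 2 leads, nothing is assigned. If agent 1 leads, she gets the root and agent 2 gets the leaf. Once the root is completed, agent 1 receives $80$, while agent 2 receives $40$ on success and $-60$ on failure. The expected welfare is $15$, half of the optimum.

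| Agent | $p_{ir}$ | $c_{ir}$ | $p_{ih}$ | $c_{ih}$ |
|---|---|---|---|---|
| 1 | 0.5 | 10 | 0.9 | 30 |
| 2 | 1 | 90 | 1 | 20 |

Table 2: A Star with One Leaf

**Theorem 3** *The Random Leader Mechanism guarantees $1/n$. It satisfies IC, IR and NFR for every realization of the leader.*

**Proof:** Write $\theta^\circ=(\theta_i,\hat\theta_{-i})$ for the agent $i$ under consideration.

1. **IC and IR for the leader.** By (1), her expected utility is $p_{kr}G(B,\theta^\circ)-c_{kr}$ if the star is started with $B$, and zero otherwise. A truthful declaration makes the mechanism select the best of these options, including zero.

2. **IC and IR for the others.** If $\hat p_{kr}=0$, the star is never started. Otherwise it is started exactly when $G^*(\hat\theta)>\tau$. By (1), agent $i$ then has expected utility
$$p_{kr}\big[G(B,\theta^\circ)-\max\{\tau,G_{-i}^*\}\big],$$
where $p_{kr}$ is the leader's true probability. Her declaration affects only $B$ and whether the star is started. If $G^*(\theta^\circ)>\tau$, the truth maximizes the bracket and makes it nonnegative. If $G^*(\theta^\circ)\le\tau$, the truth yields zero and no $B$ yields more.

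3. **NFR.** In a started star the leader has a task. Any other agent without a task has $H_i=G^*(\hat\theta)=G^*_{-i}>\tau$, and so is paid zero.

4. **Welfare.** Let $w_k=\max\{0,\,p_{kr}G^*(\theta)-c_{kr}\}$. The optimum for the star is $\max_kw_k$, and the mechanism obtains $\frac1n\sum_kw_k$. ∎

Choosing the leader blindly looks wasteful, but it cannot be improved upon.

**Theorem 4** *If $d=1$, no IC mechanism guarantees more than $1/n$, and no deterministic IC mechanism has a positive guarantee.*

**Proof:** Let $h$ have value $1$ and the single ancestor $r$. Suppose an IC mechanism guarantees $\alpha>0$. Fix $\varepsilon\in(0,1)$ and $M>2$. For $a\in[0,M]$ and $s\in[0,1]$, use the following types, with all other probabilities and costs equal to zero:

- Agent $k<n$ has $p_{kr}=\varepsilon^{n-k}$ and $c_{kr}=\varepsilon^{n-k}\left(V_r+\frac{k-1}{n}\right)$.
- Agent $n$ has $p_{nr}=p_{nh}=1$, $c_{nr}=V_r+a$ and $c_{nh}=1-s$.

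Let $x_k(a,s)$ be the probability that $r$ goes to agent $k$ and $h$ goes to agent $n$. Such an assignment has welfare $\varepsilon^{n-k}(s-\frac{k-1}{n})$ if $k<n$, and $s-a$ if $k=n$. Every other assignment has welfare at most zero. Put $X=\sum_{k<n}x_k$ and $I=[\frac{n-1}{n},1]$.

*Step 1: $X$ is large when $a=M$.* Since $0\le W(M,s)\le1-(M-1)x_n(M,s)$, we have $x_n(M,s)\le1/(M-1)$.

Fix $k<n$ and take $s=k/n$. The assignments counted by $x_k$ have welfare $\varepsilon^{n-k}/n$, and all others have welfare at most $\varepsilon^{n-k+1}$. The guarantee therefore gives $x_k(M,k/n)\ge\alpha-n\varepsilon$.

Consider the scenario in which agent $k$ always succeeds on $r$ and the other agents below $n$ always fail. In it, agent $n$ attempts $h$ with probability $x_k+x_n$. By Lemma 1(a), this sum is nondecreasing in $s$. Hence

$$x_k(M,s)\ge\alpha-n\varepsilon-\tfrac1{M-1}\qquad(k<n,\ s\in I).\tag{2}$$

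*Step 2: $X$ is small when $a=0$.* For $s\in I$, the assignments counted by $x_n$ have welfare $s\ge1/2$, and all others have welfare at most $\varepsilon$. Hence

$$x_n(0,s)\ge\alpha-2\varepsilon\qquad(s\in I),\tag{3}$$

and so $X(0,s)\le1-\alpha+2\varepsilon$.

*Step 3: the average of $X$ does not depend on $a$.* Compare the scenario in which all agents below $n$ always succeed on $r$ with the one in which they always fail. For agent $n$ we have $D_r=0$ and $D_h=X$. By Lemma 1(b), $X(0,\cdot)$ and $X(M,\cdot)$ have the same average over $I$. Thus

$$(n-1)\left(\alpha-n\varepsilon-\tfrac1{M-1}\right)\le1-\alpha+2\varepsilon.$$

Letting $\varepsilon\to0$ and $M\to\infty$ gives $\alpha\le1/n$.

If the mechanism is deterministic, choose $\varepsilon$ and $M$ so that the right sides of (2) and (3) are positive. Each $x_k$ is $0$ or $1$, so $X(M,s)\ge1$ and $X(0,s)=0$ on $I$. This contradicts Step 3. ∎

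### 4.3 CASE 3: TWO OR MORE ANCESTORS

With a second ancestor, no IC mechanism can promise more than one that assigns nothing. This remains true if the center knows the distribution of the types.

**Theorem 5** *Suppose a task $h$ with $V_h>0$ has at least two ancestors. For every $\varepsilon\in(0,1)$ there is a distribution over type profiles, with all success probabilities equal to $1$, such that $E[\mathrm{OPT}]\ge(1-\varepsilon)^2V_h$ while every IC mechanism has $E[W]\le0$.*

**Proof:** Since the graph is acyclic, $h$ has distinct ancestors $f$ and $g$ such that $f$ is not an ancestor of $g$. Let $V_h=1$ and $M=1/\varepsilon$. Set all probabilities to $1$, and set

$$c_{2f}=V_f,\qquad c_{1g}=V_g+a,\qquad c_{1h}=s.$$

For every other ancestor $j$ of $h$, set $c_{1j}=V_j$. All remaining costs are $c_{ij}=V_j+M$. Draw $s$ uniformly from $[0,\varepsilon]$. Independently, let $a=M$ with probability $\varepsilon$, and $a=0$ otherwise. Since $\mathrm{OPT}(0,s)\ge1-s$, we have $E[\mathrm{OPT}]\ge(1-\varepsilon)^2$.

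Let $x(a,s)$ be the probability that $h$ goes to agent 1, $f$ goes to agent 2, and every other ancestor of $h$ is assigned. Compare the declared scenario with the one in which $p_{2f}$ is lowered to some $p<1$. For agent 1 we have $D_h=(1-p)x$. We also have $D_g=0$, because $f$ is not an ancestor of $g$. By Lemma 1(b), $x(0,\cdot)$ and $x(M,\cdot)$ have the same average $\bar x$ over $[0,\varepsilon]$.

The welfare of an assignment is a sum with one term for each completed task. The term is $1-s$ if agent 1 completes $h$. Every other term is $0$, $-a$ or $-M$.

When $a=0$, positive welfare requires that agent 1 completes $h$ and that no term is $-M$. Then $f$ goes to agent 2, so $W(0,s)\le x(0,s)$.

When $a=M$, an assignment that completes $h$ also completes $g$, and so has welfare at most $1-M<0$. All other assignments have welfare at most zero. Hence $W(M,s)\le(1-M)x(M,s)$.

Averaging these two bounds gives

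$$E[W]\le(1-\varepsilon)\bar x+\varepsilon(1-M)\bar x=0.\qquad∎$$

The proof bounds $W$ pointwise by an integrable function of mean zero, so it rules out a positive guarantee without any measurability assumption. It also rules out $W\ge\alpha\,\mathrm{OPT}-b$ for every $b<\alpha V_h$. Moreover, it uses only the probabilities $1$ and $p$, where $p$ may be arbitrarily close to $1$. The slightest doubt about one agent's reliability is enough.

### 4.4 RATIONALITY FOR THE CENTER

The Random Leader Mechanism may need a subsidy. This is unavoidable, even in equilibrium.

**Theorem 6** *If $d\ge1$, no mechanism satisfying IC, IR and CR has a positive guarantee. This holds even if IC and IR are required only against truthful opponents, and CR only in expectation.*

**Proof:** Let $h$ have value $1$ and an ancestor $f$. Set $p_{2f}=1$, $c_{2f}=V_f+a$, $p_{1h}=1$ and $c_{1h}=s$. For every other ancestor $j$ of $h$, set $p_{1j}=1$ and $c_{1j}=V_j$. All other entries are zero. Consider the triangle $a,s\ge0$, $a+s<1$, on which $\mathrm{OPT}=1-a-s$.

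Let $x(a,s)$ be the probability that $h$ is completed. Agent 1 attempts $h$ with probability $x$, and agent 2 attempts $f$ with probability at least $x$. Hence $W\le(1-a-s)x$. A positive guarantee implies that the infimum $m$ of $x$ over the triangle is positive.

Agent 1 may declare any cost $s'\in(s,1-a)$ for $h$. By IR for the type $s'$, this earns her at least $(s'-s)m$. By IC, her truthful utility is therefore at least $(1-a-s)m$. The same bound holds for agent 2, who may overstate $a$.

The expected utilities of the agents and the center are nonnegative and sum to $W$. Thus $x\ge2m$ throughout the triangle, which contradicts the definition of $m$. ∎

This completes the proof of Theorem 2.

## 5 COMBINATORIAL $V$

Now let $V$ be any monotone function of the set of completed tasks, with $V(\emptyset)=0$. For each graph, we ask what can be guaranteed for all such valuations. The mechanism may depend on $V$.

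**Theorem 7** *The best guarantee that IC mechanisms can achieve for every monotone $V$ is $1$ if the graph has no edges, $1/n$ if the whole graph is one star with at least one leaf, and $0$ otherwise.*

**Proof:** The first case was cited in Section 4.1. For a single star, neither (1) nor the proof of Theorem 3 uses additivity within the star. So $1/n$ is attainable, and Theorem 4 shows that it is optimal. If some task has two ancestors, Theorem 5 applies with an additive $V$.

In the remaining case, the graph is a union of at least two stars, one of which contains an edge from $f$ to $h$. Let $g$ be the root of another star. Let $V$ be $1$ if $f$, $g$ and $h$ are all completed, and $0$ otherwise. Set $p_{2f}=p_{1g}=p_{1h}=1$, $c_{1g}=a$ and $c_{1h}=s\in[0,1]$, with all other entries zero. Let $x(a,s)$ be the probability that $f$ goes to agent 2 and $h$ goes to agent 1.

Suppose an IC mechanism guarantees $\alpha>0$. At $a=2$, no assignment has positive welfare, and those counted by $x$ have welfare at most $-s$. So $x(2,s)=0$ for $s>0$. The scenarios $p_{2f}=1$ and $p_{2f}=0$ give $D_g=0$ and $D_h=x$ for agent 1. Lemma 1(b) now yields $\int_0^1x(0,s)\,ds=0$. But $x(0,s)\ge W(0,s)\ge\alpha(1-s)$, a contradiction. ∎

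## 6 RETRIES AND REASSIGNMENT

We return to additive $V$ and give the center more power. Fix an integer $K\ge1$. After receiving the declarations, a *dynamic* mechanism issues orders one at a time. Each order tells an agent to attempt a task whose ancestors are complete, and may depend on all earlier outcomes. Each agent may be ordered to attempt each task up to $K$ times, and bears the cost of every attempt.

Orders for tasks that are already complete are allowed, so the definition covers parallel attempts as well. In this section, $\mathrm{OPT}$ is the welfare of the best such policy. Lemma 1 holds with the same proof.

**Theorem 8** *For every $K\ge1$, a dynamic IC mechanism with a positive guarantee exists if and only if $d=0$.*

**Proof:** If $d=0$, any policy obtains at most $nK\max\{0,\max_i(p_{ij}V_j-c_{ij})\}$ from task $j$. The mechanism of Section 4.1 therefore guarantees $1/(nK)$.

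Now let $h$ have value $1$, and let $g$ be an ancestor of $h$ that has no ancestors itself. Suppose a dynamic IC mechanism guarantees $\alpha>0$. Put $\sigma=2^{-K}$ and $\beta=1-\sigma$, and fix $\gamma\in(0,1)$. For $b\in[\beta,2]$ and $s\in[0,\sigma]$, use the following types, with all other entries zero:

- Agent 1 has $p_{1g}=\gamma$, $c_{1g}=\gamma(V_g+b)$, $p_{1h}=1$ and $c_{1h}=1-s$. For every other ancestor $j$ of $h$, she has $p_{1j}=1$ and $c_{1j}=V_j$.
- Agent 2 has $p_{2h}=1/2$ and $c_{2h}=0$.

Write $y_j$ for agent 1's expected number of attempts on $j$ in the declared scenario. Write $y'_j$ for the same quantity in the scenario $p_{2h}=1$, and let $D_j=y_j-y'_j$.

Let $F$ be the event that $g$ is completed, and let $\pi$ be its probability. Then $\pi\le\gamma y_g\le K\gamma$. The two scenarios run identically until $g$ is completed, so $\pi$ is the same in both, and $|D_g|\le K\pi\le K^2\gamma$.

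Task $g$ contributes $V_g\pi-\gamma(V_g+b)y_g\le-b\pi$ to the welfare. Every task other than $g$ and $h$ contributes at most zero. Hence

$$W\le\Pr[h\text{ is completed}]-(1-s)y_h-b\pi.\tag{4}$$

*Step 1: $b=2$.* Here (4) gives $W\le-\pi$, so $\pi=0$. Then $h$ is never attempted in either scenario, and $D_h=0$. As $b$ ranges over $[\beta,2]$, the cost $c_{1g}$ ranges over an interval of length at most $2\gamma$. By Lemma 1(b),

$$\int_0^\sigma D_h\big|_{b=\beta}\,ds\le4K^2\gamma^2.\tag{5}$$

*Step 2: $b=\beta$.* Draw in advance the outcomes $\omega\in\{0,1\}^K$ of agent 2's possible attempts on $h$. None of them is revealed before $g$ is completed, so $\omega$ is independent of $F$. Let $N$ be the number of agent 1's attempts on $h$. If $\omega$ is all zeros, $h$ can be completed only if $N\ge1$. Therefore, in every run,

$$\mathbf 1[h\text{ is completed}]-(1-s)N\le\mathbf 1[F]\,\mathbf 1[\omega\ne0]+sN-N\,\mathbf 1[\omega\ne0].$$

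With probability $\sigma$ the vector $\omega$ is all ones, and conditional on this event $N$ has mean $y'_h$. The right side thus has expectation at most $\beta\pi+sy_h-\sigma y'_h$. By (4) and $s\le\sigma$, we get $W\le\sigma D_h$.

*Step 3: the optimum at $b=\beta$.* Consider the policy that tries $g$ once. On success it has agent 1 complete the other ancestors, lets agent 2 try $h$ up to $K$ times, and calls on agent 1 only if all those attempts fail. Its welfare is $\gamma(\beta+\sigma s-\beta)=\gamma\sigma s$.

Steps 2 and 3 give $\alpha\gamma s\le D_h$ at $b=\beta$. Integrating and using (5), we obtain $\alpha\le8K^2\gamma/\sigma^2$. Since $\gamma$ is arbitrarily small, this contradicts $\alpha>0$. ∎

## 7 DISCUSSION & FUTURE WORK

For additive valuations, the setting of the impossibility theorem of Porter et al., Theorem 2 gives the exact welfare guarantee for every dependency graph. Their equilibrium mechanism is fully efficient on all of these graphs. The losses in the first two columns of Table 1 are thus entirely the price of insisting on dominant strategies.

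The bounds in those columns use only lies about costs. They would survive even if payments could depend on the true success probabilities. Verification of costs lies outside the model, and our proofs do not apply to it.

Some questions remain. Theorem 7 takes the worst case over combinatorial valuations, and we have not determined the guarantee for each individual one. The bound of $1/n$ in Theorem 4 uses very unreliable agents, so a known lower bound on success probabilities might allow better mechanisms for stars. Finally, Theorem 8 shows that dynamic mechanisms have a positive guarantee for independent tasks, but it does not identify the best one.
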